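\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{problem}{Prescribed Curvature Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\alph*),itemsep=1pt,topsep=3pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\At}{A_{tot}}
\newcommand{\PP}{\mathcal{P}}

\title{Discrete Kazdan--Warner and Nirenberg problems\\ for polyhedral surfaces}
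\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete Gaussian curvature at a vertex of a polyhedral surface is the angle
defect divided by the area of the Voronoi cell. Dal Poz Kou\v{r}imsk\'a proved
that it can be made constant by a discrete conformal change. We prescribe
non-constant curvature. In negative Euler characteristic, every non-positive
function other than zero is attained in every discrete conformal class, and no
other pattern of signs guarantees this.

On the sphere we compute the mapping degree of the problem for a generic positive
function. It equals the number of peaks of the function minus one, where the peaks
are defined by the dihedral angles of the ideal hyperbolic polyhedron of the class.
Hence a solution exists unless there is exactly one peak. In particular, every
positive function whose maximum is less than three times its minimum is attained.
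Counterexamples show that the exceptional case cannot be removed and that the
constant three cannot be increased.
\end{abstract}

\section{Introduction}

The uniformization theorem provides a metric of constant curvature in every
conformal class on a closed surface. It is the first case of a more general
question.

\begin{problem}
Let $g$ be a Riemannian metric on a closed surface $S$. For which functions
$\kappa$ on $S$ does some metric $e^{2u}g$ have Gaussian curvature $\kappa$?
\end{problem}

If $\chi(S)<0$, every function $\kappa\le 0$ other than zero is attained
\cite{Berger,KW}. On the sphere the question is known as the \emph{Nirenberg
problem}, and some positive functions are not attained \cite{KW}. Jürgen Moser
\cite{Moser} solved it for antipodally symmetric functions. Sun-Yung Alice Chang
and Paul Yang \cite{CY}, see also \cite{CGY}, proved that a generic positive
function is attained unless its critical points with negative Laplacian, counted
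with signs, add up to one.

In this article we prove counterparts of these results for polyhedral surfaces.

\medskip
A \emph{piecewise flat surface} $(S,V,d)$ is a closed surface $S$ with a finite set
$V$ of vertices and a \emph{PL-metric} $d$, that is, a flat metric with cone points
in $V$. The \emph{angle defect} $W_j$ at $j\in V$ is $2\pi$ minus the cone angle.
We write $A_j$ for the area of the Voronoi cell of $j$.

\begin{definition}[\cite{Kou}]
The \textbf{discrete Gaussian curvature} at $j\in V$ is $K_j=W_j/A_j$.
\end{definition}

The PL-metrics discrete conformally equivalent to $d$ form a family $d(u)$,
$u\in\R^V$; see Section~\ref{sec:prelim}. We call a function $\kappa:V\to\R$
\emph{attained} (in the class of $d$) if it is the discrete Gaussian curvature of
some $d(u)$. Equivalently, the map
\begin{equation}\label{eq:F}
F:\R^V\to\R^V,\qquad F_j(u)=W_j(u)-\kappa_jA_j(u),
\end{equation}
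has a zero. The discrete uniformization theorem of Hana Dal Poz Kou\v{r}imsk\'a
\cite[Theorem~1.2]{Kou} says that the constant functions with the sign of $\chi(S)$
are attained in every class. On the torus the constant is zero, and by the
Gauss--Bonnet formula every other attained function changes sign. We extend the
theorem in the two remaining cases.

\begin{theorem}[Discrete Kazdan--Warner theorem]\label{thm:neg}
Let $(S,V,d)$ be a piecewise flat surface with $\chi(S)<0$.
\begin{enumerate}
\item Every function $\kappa\le0$, $\kappa\not\equiv0$, is attained, and so is
every function sufficiently close to it.
\item Let $|V|\ge2$. A function that is negative at all vertices except one vertex
$i$ is attained if
\[
0<\kappa_i<\frac{3}{1-\chi(S)}\,\min_{j\ne i}|\kappa_j| .
\]
\end{enumerate}
\end{theorem}

On the sphere the answer depends on the conformal class. By a theorem of Igor Rivin
\cite{Rivin}, the class determines a convex ideal polyhedron $\PP$ in hyperbolic
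space with vertex set $V$. Let $\varphi_{ij}\in(0,\pi]$ be the exterior dihedral
angle of $\PP$ at the edge $ij$, and put $\varphi_{ij}=0$ if $ij$ is not an edge.
Then $\sum_j\varphi_{ij}=2\pi$ for every $i$.

\begin{definition}\label{def:peak}
For a positive function $\kappa$ on $V$ let
\[
\sigma_i=\frac1{2\pi}\sum_{j\ne i}\varphi_{ij}\,\frac{\kappa_i}{\kappa_j}.
\]
The vertex $i$ is a \textbf{peak} of $\kappa$ if $\sigma_i>3$, and it is
\textbf{borderline} if $\sigma_i=3$.
\end{definition}

Thus $\kappa$ has a peak where it exceeds three times the weighted harmonic mean of
its neighbouring values. The following theorem is our main result.

\begin{theorem}[Discrete Nirenberg theorem]\label{thm:sphere}
Let $(S,V,d)$ be a piecewise flat sphere, and let $\kappa$ be a positive function
with $p$ peaks and $q$ borderline vertices.
\begin{enumerate}
\item If $p\ge2$, or if $p=q=0$, then $\kappa$ is attained.
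\item If $q=0$, the zero set of $F$ is compact, and its Brouwer degree is
\[
\deg F=p-1 .
\]
\end{enumerate}
Almost every positive function with $p$ peaks is attained by at least $|p-1|$
metrics.
\end{theorem}

The theorem and its proof give criteria that do not involve $\PP$.

\begin{corollary}\label{cor:sphere}
A positive function $\kappa$ on a piecewise flat sphere $(S,V,d)$ is attained in
each of the following cases.
\begin{enumerate}
\item $\max\kappa<3\min\kappa$.
\item There are two vertices at each of which $\kappa$ is at least six times as
large as at every one of the remaining vertices.
\item $\kappa$ is invariant under a group of isometries of $(S,V,d)$ without a
common fixed vertex. In this case the conformal factor can be chosen invariant.
\end{enumerate}
\end{corollary}

Part c) contains the analogue of Moser's theorem: passing to the double cover, one
sees that every positive function on a piecewise flat projective plane is attained.

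One might hope that the sign conditions imposed by the Gauss--Bonnet formula are
sufficient in general. This fails in every class with at least two vertices.

\begin{theorem}[Obstructions]\label{thm:obstr}
Let $(S,V,d)$ be a piecewise flat surface. For all sufficiently large $M$ the
following functions are not attained.
\begin{enumerate}
\item If $\chi(S)\le0$: any function with values in $\{M,0,-1\}$ that takes the
value $M$.
\item If $\chi(S)=2$: any function equal to $M$ at one vertex and to $1$ at all
others.
\end{enumerate}
\end{theorem}

So for $\chi(S)<0$, all functions with a given pattern of signs are attained
\emph{if and only if} the pattern is one of those in Theorem~\ref{thm:neg}\,a). On
the sphere, all positive functions with a given set of peaks and no borderline
vertex are attained \emph{if and only if} this set does not consist of exactly one
vertex. The constants in Theorem~\ref{thm:neg}\,b) and
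Corollary~\ref{cor:sphere}\,a) cannot be increased either. We do not decide which
individual functions with one peak are attained; both outcomes occur within a
single class. We also leave open general sign-changing functions and, on the
sphere, functions with zeros and the borderline cases with $p\le1$.

\medskip
The proof in \cite{Kou} is variational. For non-constant $\kappa$ the map $F$ is
not a gradient, and we use the Brouwer degree instead. On the sphere the difficulty
is that solutions can escape to infinity by growing a long thin spike at a vertex
$i$. We show that the rest of the surface then converges to the planar polygon over
which $\PP$ lies when $i$ is placed at infinity, and that the Voronoi cell of $i$
receives one quarter of the total area. This is the origin of the angles
$\varphi_{ij}$ and of the number three.

\medskip
Discrete conformal equivalence goes back to Feng Luo \cite{Luo}, and its
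description by hyperbolic geometry to Bobenko, Pinkall and Springborn \cite{BPS}.
Gu, Luo, Sun and Wu \cite{GLSW} solved the problem of prescribing the angle defect,
and we rely on their theorem. The description of ideal polyhedra with one vertex at
infinity in terms of Penner coordinates is taken from Boris Springborn \cite{Spr}.
Our analysis of degenerating sequences starts from the one in
\cite[Section~5.2]{Kou}.

The closest earlier results are due to Xu Xu and Chao Zheng. In \cite{XZ1} they
prescribe the different quantity $W_je^{-\alpha u_j}$, for which the problem is
variational. They obtain the analogue of the first statement of
Theorem~\ref{thm:neg}\,a), and on the sphere they treat positive functions for
$\alpha<0$. (The scaling of a Gaussian curvature corresponds to $\alpha=2$.) In
\cite{XZ2} they extend the constant curvature theorem of \cite{Kou} to decorated
metrics on surfaces with $\chi(S)\le0$. Degree theory has been applied to the
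Kazdan--Warner equation on finite graphs \cite{SW} and to the angle defects of
spherical cone metrics \cite{LX}. We know of no earlier result on prescribing a
non-constant function as the curvature $W_j/A_j$.

\medskip
Section~\ref{sec:prelim} collects the known results that we use.
Section~\ref{sec:examples} contains explicit counterexamples. In
Section~\ref{sec:degree} we compute the degrees of $F$ for $\chi(S)<0$ and of
certain truncations of $F$ on the sphere. The proofs are completed in
Section~\ref{sec:existence}.

\section{Fundamental definitions and results}\label{sec:prelim}

The surface $S$ is closed, connected and oriented, and $n=|V|\ge1$. Triangulations
have vertex set $V$ and may contain loops and multiple edges. Edges and corners at
a vertex are counted with multiplicity. The Gauss--Bonnet formula reads
$\sum_jW_j=2\pi\chi(S)$. Since $W_j<2\pi$, it forces $n\ge3$ on the sphere. For
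$u\in\R^V$ we write $\langle u\rangle$ for the mean value and
$\osc u=\max u-\min u$. We put $\one=(1,\dots,1)$ and $\At=\sum_jA_j$.

\subsection{Delaunay triangulations and Voronoi cells}

Let $e$ be an edge of a geodesic triangulation, with length $\ell_e$ and opposite
angles $\alpha_e,\alpha_e'$. The triangulation is \emph{Delaunay} if
$\alpha_e+\alpha_e'\le\pi$ for all $e$; see \cite{BS}. Put
\[
h_e=\tfrac12\ell_e\cot\alpha_e,\qquad h_e'=\tfrac12\ell_e\cot\alpha_e',\qquad
\omega_e=\frac{h_e+h_e'}{\ell_e}=\tfrac12(\cot\alpha_e+\cot\alpha_e').
\]
The numbers $h_e,h_e'$ are the signed distances from $e$ to the two adjacent
circumcentres. In a Delaunay triangulation $\omega_e\ge0$. The edges with
$\omega_e>0$ are those of the Delaunay tessellation, so they form a connected graph
on $V$. The area of the Voronoi cell is \cite[Section~4.1]{Kou}
\begin{equation}\label{eq:area}
A_j=\frac14\sum_{e\ni j}\omega_e\ell_e^2
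   =\frac14\sum_{t\ni j}\,(1+\cot\beta\cot\gamma)\operatorname{area}(t).
\end{equation}
The last sum runs over the corners of triangles $t$ at $j$, and $\beta,\gamma$ are
the other two angles of $t$. The two sums agree by the sine rule.

\subsection{Discrete conformal classes}

A triangulation $\Delta$ with positive numbers $\ell_e$ on its edges defines a
complete hyperbolic surface with a cusp and a horocycle at each vertex. Its
\emph{Penner coordinates}, the signed distances between the horocycles along the
edges, are $2\log\ell_e$ \cite{Penner}. Two operations do not change the hyperbolic
metric:
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item multiplying every $\ell_{jk}$ by $e^{(u_j+u_k)/2}$, which only moves the
horocycles;
\item flipping the diagonal $jk$ of a quadrilateral $ijlk$ to $il$, with the new
number given by Ptolemy's relation
$\ell_{il}\ell_{jk}=\ell_{ij}\ell_{lk}+\ell_{ik}\ell_{jl}$.
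\end{itemize}
The hyperbolic surface of a PL-metric is the one defined by the edge lengths of a
Delaunay triangulation. Two PL-metrics are \emph{discrete conformally equivalent}
if their hyperbolic surfaces are isometric by a map homotopic to the identity of
$S\setminus V$.

\begin{fact}[\cite{Aki,GLSW,Spr}, see {\cite[Section~2]{Kou}}]\label{fact:cells}
The conformal class of $d$ is a family $d(u)$, $u\in\R^V$, with
$d(u+c\one)=e^cd(u)$. The space $\R^V$ is covered by finitely many closed
\emph{Penner cells} $\mathcal A_\Delta$. For $u\in\mathcal A_\Delta$ the
triangulation $\Delta$ is a Delaunay triangulation of $d(u)$, with edge lengths
\[
\ell_{jk}(u)=\ell^\Delta_{jk}\,e^{(u_j+u_k)/2},
\]
where the positive numbers $\ell_e^\Delta$ do not depend on $u$.
\end{fact}

For $j\ne k$ let $\omega_{jk}$ be the sum of $\omega_e$ over the edges joining $j$
and $k$.

\begin{theorem}[Gu--Luo--Sun--Wu \cite{GLSW}]\label{thm:GLSW}
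The map $W:\R^V\to\R^V$ is continuously differentiable, with
\[
dW_j=\sum_{k\ne j}\omega_{jk}\,(du_j-du_k).
\]
It induces a homeomorphism from $\R^V/\R\one$ onto
$\{w\in(-\infty,2\pi)^V:\sum_jw_j=2\pi\chi(S)\}$.
\end{theorem}

\subsection{Ideal polyhedra}

\begin{theorem}[Rivin \cite{Rivin}, see also {\cite[Theorem~1.1]{Spr}}]\label{thm:Rivin}
Every complete hyperbolic metric of finite area on a sphere with $n\ge3$ punctures
is realized by the boundary of a convex ideal polyhedron in hyperbolic space, or by
a doubly covered ideal polygon. The realization is unique up to isometries of
hyperbolic space.
\end{theorem}

This defines the polyhedron $\PP$ of a conformal class on the sphere. If $\PP$ is a
polygon, its sides have exterior dihedral angle $\pi$. We use the following
standard description in the upper half-space model \cite{Rivin,Spr}.

\begin{fact}\label{fact:halfspace}
Let $z_1,\dots,z_{n-1}\in\mathbb C$ be distinct points with convex hull $\Pi$, and
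let $Q$ be the ideal polyhedron with vertices $z_1,\dots,z_{n-1},\infty$. Its
boundary consists of the ideal triangles over a Delaunay triangulation of the
points $z_j$, and of the vertical ideal triangles over the boundary edges of $\Pi$.
(If $\Pi$ is a segment, only vertical triangles occur, each of them twice.) The
exterior dihedral angle of $Q$ between $\infty$ and $z_j$ is the exterior angle of
$\Pi$ at $z_j$, taken to be zero if $z_j$ is not a corner of $\Pi$. The numbers
$\ell_{jk}=|z_j-z_k|$ and $\ell_{j\infty}=1$ define the hyperbolic metric of the
boundary of $Q$.
\end{fact}

The last statement is seen by taking the horosphere at height $1$ and the
horospheres of Euclidean diameter $1$ at the points $z_j$.

\subsection{The Brouwer degree}

Let $G:\R^V\to\R^V$ be continuous, and let $Z$ be a compact, relatively open subset
of its zero set. We write $\deg(G,Z)$ for the Brouwer degree of $G$ on a small
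neighbourhood of $Z$, and $\deg G$ if $Z$ is the whole zero set. The degree is
additive in $Z$, vanishes if $Z$ is empty, and equals the sign of the Jacobian
determinant at a non-degenerate zero. It is invariant under homotopies whose zeros
form a bounded set. If it is non-zero, every map sufficiently close to $G$ on a
neighbourhood of $Z$ has a zero. See \cite[Chapter~1]{Deimling}.

\section{Counterexamples}\label{sec:examples}

We show that our constants are sharp, and that one peak does not rule out a
solution. Put $a_j=A_j/\At$. If all vertices other than $1$ have the same non-zero
curvature $K_2$, the Gauss--Bonnet formula gives
\begin{equation}\label{eq:ratio}
\frac{K_1}{K_2}=\frac{W_1}{2\pi\chi(S)-W_1}\cdot\frac{1-a_1}{a_1}.
\end{equation}
On the double of a convex polygon, the Voronoi cells are the doubles of the planar
Voronoi cells inside the polygon.

\paragraph{Spheres with three vertices}
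Here there is only one conformal class. By Theorem~\ref{thm:GLSW} it consists of
the doubled triangles, with $W_j=2\pi-2\alpha_j$ for the angles $\alpha_j$ of the
triangle.

\begin{proposition}
For $M\ge3$ the function $(M,1,1)$ is not attained.
\end{proposition}

\begin{proof}
Suppose that $K_2=K_3$. Assume first that $\alpha_3>\pi/2$. The cell of the vertex
$2$ lies in the right triangle cut off by the perpendicular bisector of the side
$23$. Hence $a_2\le\ell_{23}/(4\ell_{12}\cos\alpha_2)\le\frac14$. In the same way
$a_1\le\frac14$, so $a_3\ge\frac12$. Since $W_2>\pi>W_3$, we get $K_2>K_3$, a
contradiction. The case $\alpha_2>\pi/2$ is symmetric.

If $\alpha_1>\pi/2$, the same estimate gives $a_1\ge\frac12$. If no angle is
obtuse, the two triangles form a Delaunay triangulation, and \eqref{eq:area} gives
$a_1\ge\frac14$. In both cases $K_1/K_2<3$ by \eqref{eq:ratio}, because $W_1<2\pi$.
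\end{proof}

\paragraph{Surfaces of genus $g\ge1$ with two vertices}
Glue $4g$ congruent isosceles triangles with apex angle $\alpha\le\pi/2$ around a
common apex, the vertex $1$. Identify their bases in the standard way to a surface
of genus $g$ with one further vertex $2$. The triangulation is Delaunay, and
changing $\alpha$ is a conformal change at the vertex $1$. Since
$W_1=2\pi-4g\alpha$, Theorem~\ref{thm:GLSW} shows that the metrics with
$0<\alpha<\pi/(2g)$ are, up to scale, all the metrics of this class with $K_1>0$.
By \eqref{eq:area} we have $a_1=\frac14\bigl(1+\tan^2\frac\alpha2\bigr)>\frac14$,
and \eqref{eq:ratio} gives
\[
\frac{K_1}{|K_2|}<\frac{3}{1-\chi(S)}\qquad\text{whenever }K_1>0 .
\]
So the constant in Theorem~\ref{thm:neg}\,b) is sharp for every genus $g\ge2$.

\begin{remark}
For $g=1$ the same formulas show that a function with $\kappa_1>0>\kappa_2$ is
attained if and only if $1<\kappa_1/|\kappa_2|<3$. The flat metric of this class
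has $A_1=A_2$, so these functions have positive mean value. On a smooth flat torus
the attained sign-changing functions are those with negative mean value \cite{KW}.
That criterion therefore does not carry over.
\end{remark}

\paragraph{An attained function with one peak}
Double the trapezoid with vertices $(0,0)$, $(3,0)$, $(2,1)$, $(0,1)$, numbered in
this order. Then
\[
W=\Bigl(\pi,\frac{3\pi}2,\frac\pi2,\pi\Bigr),\qquad
A=\Bigl(\frac98,\frac12,\frac{19}8,1\Bigr),\qquad
\frac{\pi}{K}=\Bigl(\frac98,\frac13,\frac{19}4,1\Bigr).
\]
The reflection that exchanges the two sheets induces an isometry of the hyperbolic
surface, whose fixed set consists of four geodesics joining consecutive vertices.
Hence $\PP$ is a doubly covered quadrilateral, and
$\sigma_j=\frac12K_j(K_{j-1}^{-1}+K_{j+1}^{-1})$. We find
$\sigma=(\frac{16}{27},\frac{141}{16},\frac{8}{57},\frac{47}{16})$. So $K$ has the
single peak $2$ and no borderline vertex. By Theorem~\ref{thm:obstr}\,b), another
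function with these two properties is not attained in the same class.

\section{Mapping degrees}\label{sec:degree}

\subsection{The two ingredients of $F$}

The derivative of $W$ is given by Theorem~\ref{thm:GLSW}. For the areas we put
\begin{equation}\label{eq:b}
b_e=\omega_e\Bigl(\tfrac38\ell_e^2+\tfrac12\bigl(h_e^2-h_eh_e'+h_e'^2\bigr)\Bigr)\ge0,
\end{equation}
and let $b_{jk}=b_{kj}$ be the sum of $b_e$ over the edges joining $j\ne k$. The
next lemma rewrites the formula for the second derivative of $\At$ in
\cite[Section~4.1]{Kou}, in a way that exhibits the signs of the coefficients.

\begin{lemma}\label{lem:dA}
The map $A:\R^V\to\R^V$ is continuously differentiable, with
\[
dA_j=2A_j\,du_j-\sum_{k\ne j}b_{jk}\,(du_j-du_k).
\]
\end{lemma}

\begin{proof}
Consider a triangle with corners $j,k,l$, angles $\alpha_j,\alpha_k,\alpha_l$ and
circumradius $R$, and treat $u_j,u_k,u_l$ as independent variables. Its
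contribution to $A_j$ is
$\frac18(\ell_{jk}^2\cot\alpha_l+\ell_{jl}^2\cot\alpha_k)$. The cosine rule gives
\[
\frac{\partial\alpha_l}{\partial u_k}=\tfrac12\cot\alpha_j,\qquad
\frac{\partial\alpha_k}{\partial u_k}=-\tfrac12(\cot\alpha_j+\cot\alpha_l).
\]
Put $h=\frac12\ell_{jk}\cot\alpha_l$, so that $R^2=h^2+\frac14\ell_{jk}^2$. By the
sine rule, the derivative of the contribution with respect to $u_k$ is
\[
\tfrac18(\ell_{jk}^2+2R^2)\cot\alpha_l=\tfrac38\ell_{jk}h+\frac{h^3}{2\ell_{jk}}.
\]
The two sides of an edge $e$ add up to $b_e$. The three partial derivatives of the
contribution add up to twice its value, by scaling. Summing over all corners at $j$
gives the formula on each Penner cell, where $A_j$ is the restriction of a smooth
function. Edges with $\omega_e=0$ contribute neither to \eqref{eq:area} nor to
$b_{jk}$, and the data of the other edges depend only on the Delaunay tessellation.
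So values and first derivatives agree where cells meet.
\end{proof}

\begin{lemma}\label{lem:compact}
On a set $U\subset\R^V$, the function $\osc u$ is bounded if and only if
$\sup_U\max_jW_j<2\pi$. In this case the functions $e^{-2\langle u\rangle}A_j(u)$
are bounded above and below by positive constants on $U$.
\end{lemma}

\begin{proof}
The sets $\{w:w\le2\pi-\eps,\ \sum_jw_j=2\pi\chi(S)\}$ are compact, so the first
claim follows from Theorem~\ref{thm:GLSW}. The functions
$e^{-2\langle u\rangle}A_j(u)$ are positive and continuous on $\R^V/\R\one$.
\end{proof}

\begin{lemma}\label{lem:det}
For $c\in\R^V$, the determinant of $DW(u)-c\,\one^{T}$ has the sign of
$-\sum_jc_j$.
\end{lemma}

\begin{proof}
The hyperplane $H=\one^\perp$ is invariant. The map acts on it as $DW(u)$, which is
positive definite there because the edges with $\omega_e>0$ form a connected graph.
On $\R^V/H$ it acts as multiplication by $-\sum_jc_j$.
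\end{proof}

\subsection{The degrees}

\begin{proposition}\label{prop:degneg}
If $\chi(S)<0$, $\kappa\le0$ and $\kappa\not\equiv0$, then the zero set of $F$ is
compact and $\deg F=1$.
\end{proposition}

\begin{proof}
Replace $A_j$ in \eqref{eq:F} by $A_j^t=(1-t)A_j+te^{2\langle u\rangle}$,
$t\in[0,1]$. At a zero we have $W\le0$, so $\osc u$ is bounded by
Lemma~\ref{lem:compact}. By the same lemma, the equation
$\sum_j\kappa_jA^t_j=2\pi\chi(S)$ bounds $\langle u\rangle$. These bounds are
uniform in $t$.

For $t=1$ the equation is $W=e^{2\langle u\rangle}\kappa$. The Gauss--Bonnet formula
determines $\langle u\rangle$, and then Theorem~\ref{thm:GLSW} gives exactly one
solution. The Jacobian there is $DW-\frac2ne^{2\langle u\rangle}\kappa\,\one^T$,
whose determinant is positive by Lemma~\ref{lem:det}.
\end{proof}

This proves Theorem~\ref{thm:neg}\,a).

Now let $S$ be the sphere and $\kappa>0$. The angle defects of solutions are no
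longer bounded away from $2\pi$ for trivial reasons, so we cut them off.

\begin{definition}
Let $0<\eps<2\pi/3$. The \textbf{truncated map} $F^\eps$ has the components
\[
F^\eps_j(u)=W_j(u)-\min\{\kappa_jA_j(u),\,2\pi-\eps\}.
\]
For $i\in V$, the \textbf{pinned map} $F^{\eps,i}$ is obtained from $F^\eps$ by
replacing the $i$-th component by $W_i(u)-(2\pi-\eps)$.
\end{definition}

\begin{proposition}\label{prop:degtrunc}
The maps $F^\eps$ and $F^{\eps,i}$ have compact zero sets and degree $-1$.
\end{proposition}

\begin{proof}
Let $J=\emptyset$ for $F^\eps$ and $J=\{i\}$ for $F^{\eps,i}$. Replace $\kappa_jA_j$
by $(1-t)\kappa_jA_j+te^{2\langle u\rangle}$, $t\in[0,1]$. At a zero we have
$W\le2\pi-\eps$, so $\osc u$ is bounded. Along a sequence of zeros with
$\langle u\rangle\to-\infty$, the sum $\sum_jW_j$ would tend to
$|J|(2\pi-\eps)<4\pi$, by Lemma~\ref{lem:compact}. If $\langle u\rangle\to+\infty$,
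it would tend to $n(2\pi-\eps)>4\pi$. So the zeros of the homotopy are bounded.

For $t=1$, all $W_j$ with $j\notin J$ are equal at a zero. Their common value must
be
\[
w=\frac{4\pi-|J|(2\pi-\eps)}{n-|J|}\in(0,2\pi-\eps).
\]
Hence $e^{2\langle u\rangle}=w$, and by Theorem~\ref{thm:GLSW} there is exactly one
zero. The Jacobian there is $DW-c\,\one^T$, with $c_j=2w/n$ for $j\notin J$ and
$c_j=0$ for $j\in J$. Its determinant is negative by Lemma~\ref{lem:det}.
\end{proof}

\section{Existence of metrics with prescribed curvature}\label{sec:existence}

In Section~\ref{sec:reduction} we derive the results on the sphere from two
theorems about the pinned maps. Section~\ref{sec:sequences} describes how metrics
in a conformal class degenerate. We use this description in
Section~\ref{sec:proofs} to prove the two theorems, and in Section~\ref{sec:rest}
to prove the remaining statements of the introduction.

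\subsection{Reduction to Theorem~\ref{thm:limit} and Theorem~\ref{thm:unique}}
\label{sec:reduction}

In both theorems $S$ is the sphere, $\kappa>0$, and $i\in V$ is fixed.

\begin{theorem}\label{thm:limit}
Let $\eps_m\to0$, and let $u_m$ be a zero of $F^{\eps_m,i}$. Then
\[
W_j(u_m)\to\varphi_{ij}\quad(j\ne i),\qquad
\kappa_iA_i(u_m)\to\frac{2\pi}{3}\,\sigma_i .
\]
\end{theorem}

\begin{theorem}\label{thm:unique}
For all sufficiently small $\eps$, the map $F^{\eps,i}$ has exactly one zero.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Recall that $\varphi_{ij}\le\pi$. By the two theorems there is an $\eps_0$ such
that, for all $\eps\le\eps_0$ and $i\in V$, the map $F^{\eps,i}$ has a single zero
$u^{\eps,i}$, and at this zero
\begin{equation}\label{eq:alternatives}
W_j<2\pi-\eps\ \ (j\ne i),\qquad
\kappa_iA_i>2\pi-\eps\ \text{ if }\sigma_i>3,\qquad
\kappa_iA_i<2\pi-\eps\ \text{ if }\sigma_i<3 .
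\end{equation}
Let $T$ be the set of vertices $i$ with $\kappa_iA_i(u^{\eps_0,i})>2\pi-\eps_0$.
Then $p\le|T|\le p+q$.

Let $Z$ be the set of zeros of $F^{\eps_0}$ at which $\kappa_jA_j\le2\pi-\eps_0$ for
all $j$. These are exactly the zeros of $F$ with $W\le2\pi-\eps_0$. Any other zero
of $F^{\eps_0}$ has $\kappa_iA_i>2\pi-\eps_0$ for some $i$. It is then a zero of
$F^{\eps_0,i}$, so it equals $u^{\eps_0,i}$, and $i\in T$. Conversely, for $i\in T$
the maps $F^{\eps_0}$ and $F^{\eps_0,i}$ coincide near $u^{\eps_0,i}$. By
Proposition~\ref{prop:degtrunc}, this point is an isolated zero of $F^{\eps_0}$ of
degree $-1$. These $|T|$ points are distinct by \eqref{eq:alternatives}. Since
$\deg F^{\eps_0}=-1$, we obtain
\[
\deg(F^{\eps_0},Z)=|T|-1 .
\]
If $p\ge2$ or $p=q=0$, this number is not zero, so $Z\ne\emptyset$. This proves a).

Let $q=0$. Suppose that a zero of $F$ satisfies $\max_jW_j=W_i=2\pi-\eps$ with
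$\eps\le\eps_0$. Then it equals $u^{\eps,i}$ and has $\kappa_iA_i=2\pi-\eps$,
contrary to \eqref{eq:alternatives}. So $Z$ is the whole zero set of $F$, and
$F=F^{\eps_0}$ near $Z$. Since $|T|=p$, this proves b).

Finally, by Sard's theorem, almost every $\kappa>0$ has $q=0$ and is a regular
value of the $C^1$ map $K:\R^V\to\R^V$. At a zero of $F$ we have
$DF=\operatorname{diag}(A_j)\,DK$. So for such $\kappa$ each zero contributes $\pm1$
to the degree, and there are at least $|p-1|$ zeros.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
In case a) all $\sigma_i$ are less than $3$. In case b) let $i,k$ be the two
vertices. Then
\[
2\pi\sigma_i\ge\varphi_{ik}\frac{\kappa_i}{\kappa_k}+6(2\pi-\varphi_{ik})>6\pi,
\]
because $\varphi_{ik}\le\pi$. So $i$ is a peak, and likewise $k$.

In case c) the homotopy for $F^{\eps_0}$ in the proof of
Proposition~\ref{prop:degtrunc} is equivariant. It therefore restricts to the
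subspace of invariant functions. Its only zero for $t=1$ is invariant and
non-degenerate, so the restriction has degree $\pm1$, and $F^{\eps_0}$ has an
invariant zero. This zero is none of the points $u^{\eps_0,i}$, since by
\eqref{eq:alternatives} the vertex $i$ would be fixed by the group. So it lies in
$Z$.
\end{proof}

\begin{remark}
Every proper subset $P\subset V$ is the set of peaks of a function without
borderline vertices. Take $\kappa_j=M^{r(j)}$, where $M$ is large and $r(j)$ is the
distance from $j$ to $V\setminus P$ in the edge graph of $\PP$. In particular, in
every class on the sphere some positive functions are attained by at least $n-2$
metrics.
\end{remark}

\subsection{Behaviour of degenerating sequences}\label{sec:sequences}

In this subsection $S$ has arbitrary genus. Let $(u_m)$ be a sequence with
$\osc u_m\to\infty$, and put $\hat u_m=u_m-(\min u_m)\one$. By
Fact~\ref{fact:cells}, a subsequence has the following properties.

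\begin{convention}\label{conv}
The sequence lies in one Penner cell $\mathcal A_\Delta$. Every coordinate of
$\hat u_m$ converges in $[0,\infty]$, and every angle of $\Delta$ converges. We
write $I$ for the set of vertices at which $\hat u_m$ tends to $\infty$, and
$\overline W_j=\lim W_j(u_m)$.
\end{convention}

Note that $\emptyset\ne I\ne V$. Lengths in this subsection are measured in the
rescaled metrics $d(\hat u_m)$. The length of an edge without an endpoint in $I$
has a finite positive limit $\bar\ell_e$.

\paragraph{Triangles with a corner in $I$}
The first lemma is contained in \cite[Section~5.2]{Kou}. We include the short
proof.

\begin{lemma}\label{lem:spike}
No triangle of $\Delta$ has more than one corner in $I$. In a triangle with a
corner at $i\in I$, the angle at $i$ tends to $0$, the other two angles tend to
$\pi/2$, and the ratio of the two sides at $i$ tends to $1$.
\end{lemma}

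\begin{proof}
If exactly two corners were in $I$, the ratio of the side between them to each of
the other sides would tend to $\infty$, against the triangle inequality. If three
corners were in $I$, the same would therefore hold in the adjacent triangles, and
by connectedness $I=V$.

In a triangle with a corner at $i\in I$, the two sides at $i$ tend to $\infty$
while the base stays bounded. So their ratio tends to $1$ and the angle at $i$
tends to $0$. Number the edges at $i$ cyclically as $e_r$. In the triangle between
$e_r$ and $e_{r+1}$, let $f_r$ be the base and $\beta_r$ the limit of the angle
between $e_r$ and $f_r$. The Delaunay inequality at $e_r$ gives
$\beta_{r-1}+(\pi-\beta_r)\le\pi$. Hence all $\beta_r$ have a common value $\beta$.
By the cosine rule, $\ell_{e_r}-\ell_{e_{r+1}}\to\bar\ell_{f_r}\cos\beta$. Summing
over $r$ gives $\cos\beta=0$.
\end{proof}

We call a triangle with exactly one corner in $I$ a \emph{spike}.

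\begin{lemma}\label{lem:quarter}
We have $\At(\hat u_m)\to\infty$ and
$\displaystyle\sum_{i\in I}A_i(u_m)\big/\At(u_m)\to\frac14$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spike}, the area of each spike tends to $\infty$. The other
triangles have bounded area. By \eqref{eq:area} and Lemma~\ref{lem:spike}, a spike
contributes the fraction $\frac14+o(1)$ of its area to its vertex in $I$.
\end{proof}

\paragraph{The limit triangulation}
A triangle without a corner in $I$ is called \emph{proper} if its limit side
lengths satisfy the strict triangle inequalities, and \emph{collapsed} otherwise. A
collapsed triangle has the limit angles $\pi,0,0$. We now remove the collapsed
triangles by flips. To every spike we assign the angles $0,\frac\pi2,\frac\pi2$,
and to every edge with an endpoint in $I$ the number $\bar\ell_e=1$. All other
triangles carry their limit angles.

\begin{lemma}\label{lem:limittri}
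There is a triangulation $\overline\Delta$ with the following properties.
\begin{enumerate}
\item It consists of spikes and of the proper triangles of $\Delta$. Its angles at
each vertex $j$ add up to $2\pi-\overline W_j$.
\item Each of its edges without an endpoint in $I$ is an edge of $\Delta$, and the
two opposite angles are the limits of the opposite angles in $\Delta$.
\item The pair $(\overline\Delta,\bar\ell)$ defines the hyperbolic surface of the
conformal class.
\item A vertex that belongs to no spike of $\overline\Delta$ belongs only to proper
triangles of $\Delta$.
\end{enumerate}
In particular, $I=\{j\in V:\overline W_j=2\pi\}$.
\end{lemma}

\begin{proof}
We start with $(\Delta,\bar\ell)$. For $i\in I$, the numbers
$\ell^\Delta_{ij}\exp(\frac12\lim\hat u_{m,j})$ are the same for all edges $ij$ at
$i$, by the last statement of Lemma~\ref{lem:spike}. Hence
$\bar\ell_{jk}=\ell^\Delta_{jk}e^{(x_j+x_k)/2}$ for some $x\in\R^V$, and
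$(\Delta,\bar\ell)$ defines the hyperbolic surface of the class. Its angle sums are
$2\pi-\overline W_j$, and the two angles opposite to any edge add up to at most
$\pi$.

Suppose that there is a collapsed triangle. Choose one, $jlk$, whose longest side
$jk$ is as long as possible. The angle at $l$ is $\pi$, so the angle opposite to
$jk$ on the other side is $0$. The triangle on that side is not proper. It is not
collapsed either, since it would have a side longer than $jk$. So it is a spike
$ijk$ with $i\in I$.

Flip $jk$ to $il$. Ptolemy's relation gives
$\bar\ell_{il}=(\bar\ell_{jl}+\bar\ell_{lk})/\bar\ell_{jk}=1$, so the new triangles
are two spikes with the assigned numbers. The flip preserves the angles of the
quadrilateral $ijlk$ at its four corners, as well as the angles opposite to its
four sides. The two angles opposite to the new edge are $\pi/2$. So all the
properties listed above persist, and there is one collapsed triangle fewer.

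Repeating this step gives a), b) and c). A vertex of a spike remains a vertex of a
spike, and the vertices of a removed triangle become vertices of spikes. This gives
d). Finally, by a), the angle sum vanishes exactly at the vertices in $I$.
\end{proof}

We call the vertices in d) \emph{inner}.

\subsection{Proofs of Theorem~\ref{thm:limit} and Theorem~\ref{thm:unique}}
\label{sec:proofs}

From now on, lengths and areas are again measured in $d(u_m)$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Since $W_i(u_m)\to2\pi$, we have $\osc u_m\to\infty$. It suffices to prove the
claim for subsequences that satisfy Convention~\ref{conv}. All angle defects are
positive, and $i\in I$ by Lemma~\ref{lem:limittri}. For $j\notin I$ we have
$\overline W_j<2\pi$, and hence $W_j=\kappa_jA_j$ for large $m$.

\smallskip
\noindent\textbf{Step 1: $I=\{i\}$.}
Suppose that $I$ contains a second vertex $k$. By the Gauss--Bonnet formula,
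$\overline W_j=0$ for all $j\ne i,k$. So $A_j\to0$ for all $j\notin I$, and
Lemma~\ref{lem:quarter} gives $\At\to0$. This contradicts
$\kappa_kA_k\ge W_k\to2\pi$.

\smallskip
\noindent\textbf{Step 2: The areas.}
Now $A_j\to\overline W_j/\kappa_j$ for all $j\ne i$, and Lemma~\ref{lem:quarter}
gives
\begin{equation}\label{eq:Ai}
A_i\to\frac13\sum_{j\ne i}\frac{\overline W_j}{\kappa_j}.
\end{equation}
So $\At(u_m)$ is bounded, whereas $\At(\hat u_m)\to\infty$. Hence
$\min u_m\to-\infty$. The proper triangles therefore shrink to points, while their
angles have positive limits. By \eqref{eq:area}, $A_j\to0$ at every inner vertex.
Thus
\begin{equation}\label{eq:inner}
\overline W_j=0\ \text{ at inner vertices},\qquad
\overline W_j\ge0\ \text{ at all vertices}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: The planar polygon.}
Let $D$ be the subcomplex of $\overline\Delta$ formed by the cells that do not
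contain $i$, with the edge lengths $\bar\ell$. Its complement is an open disc. The
bases of the spikes form a closed edge path in $D$, which we call the \emph{rim}.
Any path in $S$ between two points of $D$ can be rerouted along the rim, so $D$ is
connected. Each edge from $j$ to $i$ is adjacent to two right angles at $j$, and so
contributes $\pi$ to the angle sum $2\pi-\overline W_j\le2\pi$.

Suppose first that there is no proper triangle. Then $D$ is a connected graph in
the sphere with one face, that is, a tree. The angle sum at $j$ is $\pi$ times the
degree of $j$ in $D$. So $D$ is a path, with $\overline W_j=\pi$ at its two ends
and $\overline W_j=0$ elsewhere. We map it isometrically onto a segment
$\Pi\subset\mathbb C$.

Suppose now that there is a proper triangle. A vertex $j$ of a proper triangle is
joined to $i$ by at most one edge. So the proper triangles at $j$ form a single fan
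or a full cycle, and every edge of $D$ at $j$ is a side of one of them. Since $D$
is connected, this applies to all its vertices. Hence the rim is a simple closed
curve, and $D$ is a closed disc whose interior vertices are the inner vertices. By
\eqref{eq:inner} this disc is flat, and its boundary angles
$\pi-\overline W_j$ are at most $\pi$. It is therefore isometric to a convex
polygon $\Pi\subset\mathbb C$. By Lemma~\ref{lem:limittri}\,b), the induced
triangulation of $\Pi$ is Delaunay.

\smallskip
\noindent\textbf{Step 4: The polyhedron.}
In both cases let $z_j\in\Pi$ be the position of the vertex $j\ne i$. The exterior
angle of $\Pi$ at $z_j$ is $\overline W_j$. By Fact~\ref{fact:halfspace}, the
boundary of the ideal polyhedron with vertices $z_j$ and $\infty$ is the hyperbolic
surface defined by $(\overline\Delta,\bar\ell)$, with $i$ corresponding to
$\infty$. By Lemma~\ref{lem:limittri}\,c) and the uniqueness in
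Theorem~\ref{thm:Rivin}, this polyhedron is $\PP$. Hence
$\overline W_j=\varphi_{ij}$, and \eqref{eq:Ai} gives the limit of $\kappa_iA_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We show that for small $\eps$ the Jacobian determinant is negative at every zero of
$F^{\eps,i}$. The zero set is compact and the degree is $-1$ by
Proposition~\ref{prop:degtrunc}, so the theorem follows.

\smallskip
\noindent\textbf{Step 1: The Jacobian.}
By Theorem~\ref{thm:limit}, for small $\eps$ every zero satisfies
$\kappa_jA_j=W_j<2\pi-\eps$ for all $j\ne i$. So $F^{\eps,i}$ is continuously
differentiable near it. Put $c_{jk}=\omega_{jk}+\kappa_jb_{jk}$, and define linear
maps $L_s$ by
\[
(L_sv)_i=\sum_{k\ne i}\omega_{ik}(v_i-v_k),\qquad
(L_sv)_j=\sum_{k\ne j}c_{jk}(v_j-v_k)-2sW_jv_j\quad(j\ne i).
\]
By Theorem~\ref{thm:GLSW} and Lemma~\ref{lem:dA}, the Jacobian is $L_1$.

The matrix $L_0$ is the Laplacian of a strongly connected directed graph with
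positive weights. By the matrix-tree theorem, the minor $\mu_j$ obtained by
deleting its $j$-th row and column is positive. Since $L_0\one=0$, all rows of the
adjugate of $L_0$ are equal to $\mu^T$, and so $\mu^TL_0=0$. We draw two
conclusions. First,
\[
\det L_s=-2s\sum_{j\ne i}\mu_jW_j+O(s^2)
\]
is negative for small $s>0$. Second, if $s>0$ and $L_sv=0$, then
$\sum_{j\ne i}\mu_jW_jv_j=0$. So the entries of $v$ are neither all positive nor
all negative.

It remains to prove that, for small $\eps$, the map $L_s$ is invertible at every
zero and for every $s\in(0,1]$. Suppose not. Then there are $\eps_m\to0$, zeros
$u_m$, numbers $s_m\in(0,1]$, and vectors $v=v^{(m)}$ with $\max_j|v_j|=1$ and
$L_{s_m}v=0$. We pass to a subsequence that satisfies Convention~\ref{conv}, along
which $v\to\bar v$ and the entries of $v$ are always ordered in the same way. We
use the notation of the previous proof. It suffices to show that $\bar v$ is
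constant, for then $\bar v=\pm\one$, contrary to the second conclusion.

\smallskip
\noindent\textbf{Step 2: A bound along the edges.}
Let $e$ be an edge of $\Delta$ at $i$. Both opposite angles tend to $\pi/2$, so
$\omega_e\to0$ and $h_e,h_e'=o(\ell_e)$. By \eqref{eq:b} and \eqref{eq:area}, we
have $b_e\le\omega_e\ell_e^2\le4A_i$ for large $m$, and $A_i$ is bounded by
\eqref{eq:Ai}. So the coefficients $c_{ji}$ are bounded, and the equation
$L_{s_m}v=0$ gives
\begin{equation}\label{eq:bounded}
\sum_{k\ne i,j}c_{jk}(v_j-v_k)=O(1)\qquad(j\ne i).
\end{equation}
Moreover, $c_{jk}\le Cc_{kj}$ with $C=\max\kappa/\min\kappa$. Number the vertices
other than $i$ so that $v_1\ge\dots\ge v_{n-1}$, and put
\[
\Phi_r=\sum_{j\le r<k\le n-1}c_{jk}(v_j-v_k),\qquad\Phi_0=0 .
\]
All terms of these sums are non-negative. By \eqref{eq:bounded},
\[
\Phi_r-\Phi_{r-1}\le\sum_{k>r}c_{rk}(v_r-v_k)
=O(1)+\sum_{j<r}c_{rj}(v_j-v_r)\le O(1)+C\,\Phi_{r-1}.
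\]
By induction all $\Phi_r$ are bounded. Hence $\omega_{jk}|v_j-v_k|=O(1)$ for all
$j,k\ne i$.

\smallskip
\noindent\textbf{Step 3: The limit is constant.}
Let $e$ be an edge of the rim. By Lemma~\ref{lem:limittri}\,b) it is an edge of
$\Delta$. One of its opposite angles tends to $0$, and the other tends to $0$ or to
an angle of a proper triangle. So $\omega_e\to\infty$. By Step~2, $\bar v$ is
constant on the rim.

Let $j$ be an inner vertex. All triangles of $\Delta$ at $j$ are proper and shrink
to points. So for each edge $e$ at $j$ we have $b_e\to0$, and $\omega_e$ tends to
the weight $\bar\omega_e$ of $e$ in the triangulation of $\Pi$. Also $W_j\to0$. In
the limit, the equation $(L_{s_m}v)_j=0$ becomes
\[
\sum_{k}\bar\omega_{jk}(\bar v_j-\bar v_k)=0 .
\]
The rim and the interior edges with $\bar\omega_e>0$ form the edge graph of the
Delaunay tessellation of $\Pi$, which is connected. By the maximum principle,
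$\bar v$ is constant on $V\setminus\{i\}$. Finally, the equation $(L_{s_m}v)_i=0$
says that $v_i$ is a convex combination of the other entries. So $\bar v$ is
constant on $V$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:neg}\,b) and Theorem~\ref{thm:obstr}}
\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:neg}\,b)]
Replace $\kappa_i$ by $t\kappa_i$, $t\in[0,1]$. For $t=0$ the degree is $1$ by
Proposition~\ref{prop:degneg}. So it suffices to show that the zeros of this
homotopy are bounded. At a zero we have $0\le W_i<2\pi$, and hence
\begin{equation}\label{eq:negsum}
-2\pi\chi(S)\le\sum_{j\ne i}|\kappa_j|A_j=W_i-2\pi\chi(S)<2\pi(1-\chi(S)).
\end{equation}
By Lemma~\ref{lem:compact}, a bound on $\osc u$ therefore gives a bound on
$\langle u\rangle$.

Suppose that $\osc u_m\to\infty$ along a sequence of zeros, and adopt
Convention~\ref{conv}. Since $W_j<0$ for $j\ne i$, we have $I=\{i\}$. So
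$\kappa_iA_i\ge W_i\to2\pi$, and $\sum_{j\ne i}A_j=(3+o(1))A_i$ by
Lemma~\ref{lem:quarter}. Now \eqref{eq:negsum} gives
$3\min_{j\ne i}|\kappa_j|\le(1-\chi(S))\kappa_i$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstr}]
For each $M$ there are only finitely many functions to consider. So suppose that
functions of one fixed pattern are attained by $u_m$ for values $M_m\to\infty$.

a) Let $V_+$ be the set on which the value is $M_m$. The Gauss--Bonnet formula
gives $M_m\sum_{j\in V_+}A_j\le\At$. So $\sum_{j\in V_+}A_j/\At\to0$, and
$\osc u_m\to\infty$ by Lemma~\ref{lem:compact}. Adopt Convention~\ref{conv}. The
vertices in $I$ have positive curvature, so $I\subset V_+$. This contradicts
Lemma~\ref{lem:quarter}.

b) Let $i$ be the vertex with the value $M_m$. Then $A_i=W_i/M_m\to0$ and
$\sum_{j\ne i}A_j=4\pi-W_i\in(2\pi,4\pi)$. So $A_i/\At\to0$, and again
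$\osc u_m\to\infty$. Adopt Convention~\ref{conv}. By Lemma~\ref{lem:quarter}, the
set $I$ contains a vertex $k\ne i$. Then $A_k=W_k\to2\pi$, and hence
$\liminf A_k/\At\ge\frac12$. This contradicts Lemma~\ref{lem:quarter}.
\end{proof}

\end{document}
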